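# Local limit theorems and sharp asymptotics in quantum hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing $n$ copies of a finite-dimensional quantum state $\rho$ against $n$ copies of $\sigma$. We prove that the third-order term in quantum Stein's lemma is $\frac12\log n$, and for non-lattice pairs we determine the constant term as well. We also find the exact prefactors in the quantum Chernoff and Hoeffding bounds. When the states do not commute, the classical factor $1/(s(1-s))$ is replaced by $\pi/\sin(\pi s)$. The proof expresses a soft version of the Helstrom error as a mixture of hard ones, and undoes the mixture by a local limit estimate in trace norm.

## 1. Introduction and Main Results

Let $\rho,\sigma$ be density matrices on $\mathbb C^d$. A test on $n$ copies is an operator $0\le T\le1$. The two basic quantities are
$$\beta_n(\varepsilon)=\min\{\operatorname{Tr}\sigma^{\otimes n}T:\ \operatorname{Tr}\rho^{\otimes n}(1-T)\le\varepsilon\},$$
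$$E_n(x)=\min_T\big[\operatorname{Tr}\rho^{\otimes n}(1-T)+e^x\operatorname{Tr}\sigma^{\otimes n}T\big].$$
We call $E_n$ the Helstrom error. By the minimax theorem,
$$\beta_n(\varepsilon)=\sup_{x\in\mathbb R}e^{-x}\,(E_n(x)-\varepsilon).\tag{1.1}$$

For commuting states, both quantities have been known up to a factor $1+o(1)$ since the work of Strassen [Str] and of Bahadur and Rao [BR]. For general states, Tomamichel and Hayashi [TH] and Li [Li] expanded $-\log\beta_n(\varepsilon)$ up to an error $O(\log n)$. Li confined the remainder between a constant and $2\log n+O(1)$, leaving the coefficient of $\log n$ open. We show that this coefficient is $1/2$, and we go further in two directions. First, we identify the constant term. Second, we obtain exact asymptotics when both errors are exponentially small.

Write $\rho=\sum\lambda P_\lambda$ and $\sigma=\sum\mu Q_\mu$ for the spectral decompositions, assume $\rho\sigma\neq0$, and put
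$$\psi(s)=\log\operatorname{Tr}\rho^{1-s}\sigma^s .$$
Under $\mathbb P_s$, let $L$ take the value $\log(\lambda/\mu)$ with weight $e^{-\psi(s)}\lambda^{1-s}\mu^s\operatorname{Tr}P_\lambda Q_\mu$, where $\lambda,\mu>0$. These are the tilted Nussbaum–Szkoła distributions [NS]. Let $S_n$ be a sum of $n$ independent copies of $L$.

If $\operatorname{supp}\rho\subset\operatorname{supp}\sigma$, we denote by $D,V,W$ the mean, variance and third central moment of $L$ under $\mathbb P_0$. Then $D$ is the quantum relative entropy, and $V=0$ is possible only for commuting states.

**Definition 1.1.** The pair $(\rho,\sigma)$ is *non-lattice* if the values of $L$ are not contained in any set $l+\tau\mathbb Z$.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. The constant term involves the Wigner–Yanase–Dyson skew information
$$\Delta(w)=\operatorname{Tr}\rho(\log\sigma)^2-\operatorname{Tr}\big(\rho^{1-w}(\log\sigma)\rho^w\log\sigma\big),\qquad0<\Re w<1 .$$
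For $k\ge1$ and $q\in\mathbb R$, set
$$\begin{aligned}\gamma_k(q)=\frac1{(2\pi i)^{2k+1}}\int&\exp\Big(q\sqrt V\zeta+\frac V2\zeta^2-\sum_{0\le j<l\le k}\Delta(w_j+\dots+w_{l-1})\zeta_j\zeta_l\Big)\\&\times\prod_{j=0}^k\frac{\pi}{\sin\pi w_j}\;d\zeta_0\prod_{j=1}^k\frac{d\zeta_j\,dw_j}{\zeta_j}.\end{aligned}\tag{1.2}$$
Here $\zeta=\zeta_0+\dots+\zeta_k$ and $w_0=1-w_1-\dots-w_k$. The contours are $\Re\zeta_0=0$, and $\Re\zeta_j=1$, $\Re w_j=1/(k+1)$ for $j\ge1$. Define
$$\kappa(q)=\frac{\sqrt V}{\varphi(q)}\sum_{k\ge1}\gamma_k(q)\quad\text{if }[\rho,\sigma]\ne0,\qquad\kappa(q)=1\quad\text{if }[\rho,\sigma]=0 .$$

**Theorem 1.2.** Let $\operatorname{supp}\rho\subset\operatorname{supp}\sigma$ and $V>0$. Fix $\varepsilon\in(0,1)$ and put $q=\Phi^{-1}(\varepsilon)$. Then
$$-\log\beta_n(\varepsilon)=nD+q\sqrt{nV}+\tfrac12\log n+O(1).$$
If the pair is non-lattice, the $O(1)$ term converges to
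$$\log\frac{\sqrt V}{\varphi(q)}+\frac{W(q^2-1)}{6V}+1-\kappa(q).$$

**Remark 1.3.** For non-commuting, non-lattice pairs, the convergence of (1.2) and of the series defining $\kappa$ is part of the assertion. For commuting states the formula is Strassen's, so $1-\kappa(q)$ is the entire quantum correction.

**Example 1.4.** If $\rho$ is pure, then $\Delta\equiv V$ and (1.2) factorizes. The $\zeta_0$-integral gives $\varphi(q)/\sqrt V$, and every other $\zeta_j$-integral gives $\Phi(q)$. The $w$-integrals give $\int_0^\infty(1+z)^{-k-1}dz=1/k$. Hence $\kappa(q)=-\log(1-\varepsilon)$.

Our second result needs no condition on the supports. For $s\in(0,1)$, put
$$\theta_s=-\psi'(s),\qquad V_s=\psi''(s),\qquad r_s=s\psi'(s)-\psi(s),\qquad c_s=\frac{\pi}{\sin(\pi s)\sqrt{2\pi V_s}} .$$

**Theorem 1.5.** Let $(\rho,\sigma)$ be non-commuting and non-lattice, and let $s\in(0,1)$. If $z_n=o(\sqrt n)$, then
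$$E_n(n\theta_s+z_n)\sim\frac{c_s}{\sqrt n}\,e^{-nr_s+sz_n}.$$

For commuting states, the same formula holds with $1/(s(1-s))$ in place of $\pi/\sin\pi s$. The prefactor therefore jumps as soon as the states fail to commute, by the factor $\pi/4$ when $s=1/2$.

**Corollary 1.6.** Under the assumptions of Theorem 1.5,
$$\beta_n(e^{-nr_s})\sim\frac s{1-s}\Big(\frac{(1-s)c_s}{\sqrt n}\Big)^{1/s}e^{-n(r_s+\theta_s)} .$$
If $\psi'(s)=0$, the minimal error probability for priors $p,1-p\in(0,1)$ is asymptotic to
$$p^{1-s}(1-p)^s\,c_s\,n^{-1/2}\,(\operatorname{Tr}\rho^{1-s}\sigma^s)^n .$$
Such an $s$ exists whenever $\rho$ and $\sigma$ have the same support.

Theorem 1.2 is a consequence of the following limit theorem for the Helstrom error.

**Theorem 1.7.** Let $\operatorname{supp}\rho\subset\operatorname{supp}\sigma$ and $V>0$. Then
$$\sup_x\Big|E_n(x)-\Phi\Big(\frac{x-nD}{\sqrt{nV}}\Big)\Big|\le\frac C{\sqrt n}.\tag{1.3}$$
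If the pair is non-lattice, then for every $q$, locally uniformly in $t$,
$$\frac{\sqrt{nV}}{\varphi(q)}\Big(E_n(nD+q\sqrt{nV}+t)-\Phi(q)\Big)\longrightarrow t+\frac{W(1-q^2)}{6V}+\kappa(q).\tag{1.4}$$

### 1.1. Proof overview

We adapt the method by which Schmidt [Sch] treats Brownian motion under a hard constraint. There the exponentially tilted law is a mixture of hard-conditioned laws, and a local limit theorem undoes the mixture. That theorem rests on a strict gap at nonzero Fourier modes, obtained from the equality case of an inequality, together with band-limited smoothing.

Here the hard object is the spectral projection that attains $E_n(x)$. We compare $E_n$ with the classical lower bound
$$H_n(x)=e^{n\psi(s)+sx}\,\mathbb E_s[h_s(S_n-x)],\qquad h_s(y)=\frac{e^{sy}}{1+e^y},\tag{1.5}$$
which does not depend on $s$. Mixing over $x$ with a logistic weight turns the projection into a resolvent. The mixture of $E_n-H_n$ then becomes a series with nonnegative terms.

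The Fourier modes of this series are operators, with trace norm
$$\|\rho^{1/2}\sigma^{iu}\rho^{1/2}\|_1^{\,n}.$$
The base is a fidelity, and it equals one only if $\sigma^{iu}$ commutes with $\rho$. This supplies the strict gap. The resulting local estimate bounds the series by $C/\sqrt n$, and positivity lets us remove the mixture. In the large-deviation regime, a second strict inequality makes the series exponentially negligible, and it remains to untilt (1.5).

### 1.2. Related work

The exponent $D$ is due to Hiai and Petz [HP] and to Ogawa and Nagaoka [ON]. The Chernoff exponent was found in [ACM+, NS], and the Hoeffding exponent in [Ha, Na]. Finite-sample bounds for these problems are given in [AMV].

The inequality $H_n\le E_n$ is the argument of Nussbaum and Szkoła with the optimal constant; see also [JOPS]. A preprint of Cheng and Liu [CL], which we cite from memory and do not use, proves a converse up to a factor two. This determines the order of the Chernoff prefactor but not its value. A constant factor is also too coarse for (1.3).

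The logistic mixture of Helstrom errors is a relative entropy, by Frenkel's integral formula [Fr]. We derive the form we need from the Birman–Schwinger principle. To our knowledge, Theorems 1.2, 1.5 and 1.7 are new for non-commuting states.

### 1.3. Organization and nomenclature

Section 2 proves the results above. Section 3 extends Theorem 1.5 to lattice pairs. The appendices contain two facts about the Helstrom error and the classical limit theorems we use.

Schatten norms are denoted by $\|\cdot\|_p$. Powers of a positive semidefinite matrix vanish on its kernel. The constants $C,c>0$ never depend on $n$ or $x$. We write
$$\omega(t)=\frac{e^t}{(1+e^t)^2},\qquad m(t)=\frac1{1+e^t},\qquad\hat r(u)=\int e^{-iut}r(t)\,dt .$$
When $\operatorname{supp}\rho\subset\operatorname{supp}\sigma$, we restrict to $\operatorname{supp}\sigma$ and so assume $\sigma>0$.

## 2. Proof of the Main Results

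We begin with the two strict gaps.

**Lemma 2.1.** Suppose that $[\rho,\sigma]\neq0$.

(i) Let $\sigma>0$ and $F(u)=\|\rho^{1/2}\sigma^{iu}\rho^{1/2}\|_1$. There are $u_*,c>0$ such that $F(u)\le e^{-cu^2}$ for $|u|\le u_*$. Every closed interval $J$ of length $u_*$ contains a point $u_J$ with $F(u)\le e^{-c(u-u_J)^2}$ on $J$. Moreover,
$$\|\rho^{\alpha/2}\sigma^{iu}\rho^{\alpha/2}\|_{1/\alpha}\le F(u)^\alpha,\qquad0<\alpha<1.\tag{2.1}$$

(ii) For every $s\in(0,1)$ there is $\eta\in(0,1-s)$ such that
$$q_\pm:=\operatorname{Tr}\big[(\rho^{(1-s\pm\eta)/2}\sigma^{s/2})^2\big]<e^{\psi(s)} .$$

*Proof.* (i) Put $\mathsf d(u)=\|\sigma^{iu}\rho\sigma^{-iu}-\rho\|_1$. Since $F(u)$ is the fidelity of these two states, the Fuchs–van de Graaf inequality [FG] gives $F^2\le1-\mathsf d^2/4$. We have
$$\mathsf d(u)=|u|\,\|[\log\sigma,\rho]\|_1+O(u^2),$$
and the commutator is nonzero. Thus $\mathsf d(u)\ge c|u|$ on some interval $[-u_*,u_*]$.

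If $u_J$ minimizes $\mathsf d$ on $J$, unitary invariance gives $\mathsf d(u-u_J)\le\mathsf d(u)+\mathsf d(u_J)\le2\mathsf d(u)$ for $u\in J$. This proves the second bound.

For (2.1), apply the three-lines theorem for Schatten norms [Si] to $\zeta\mapsto\rho^{\zeta/2}\sigma^{iu}\rho^{\zeta/2}$. Its operator norm is at most $1$ on $\Re\zeta=0$, and its trace norm is $F(u)$ on $\Re\zeta=1$.

(ii) For Hermitian $X,Y$ we have $\operatorname{Tr}X^2Y^2-\operatorname{Tr}(XY)^2=\frac12\|[X,Y]\|_2^2$. Taking $X=\rho^{(1-s)/2}$ and $Y=\sigma^{s/2}$ gives strict inequality at $\eta=0$. It persists for small $\eta$ by continuity. ∎

Next we compute the mixture. Let $A,B\ge0$ have orthonormal eigenbases $(e_i),(f_j)$ with eigenvalues $\lambda_i,\mu_j$. Define
$$E(A,B)=\operatorname{Tr}A-\operatorname{Tr}(A-B)_+,\qquad H(A,B)=\sum_{i,j}\frac{\lambda_i\mu_j}{\lambda_i+\mu_j}|\langle e_i,f_j\rangle|^2,$$
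with $0/0=0$. For $A=\rho^{\otimes n}$ and $B=e^x\sigma^{\otimes n}$, these equal $E_n(x)$ and $H_n(x)$. For $z>0$, put
$$a=\frac A{z+A},\qquad b=\frac B{z+B},\qquad K=a^{1/2}ba^{1/2},\qquad M(z)=A^{1/2}(1-b)A^{1/2}.$$
Note that $0\le K\le a<1$. Finally, let
$$I_k=\int_0^\infty\operatorname{Tr}\big[a^{1/2}b(1-b)a^{1/2}K^k\big]\,dz\ \ge0 .$$

**Lemma 2.2.** We have $E\ge H$ and
$$\int_{\mathbb R}\omega(t)\,(E-H)(A,e^tB)\,dt=\sum_{k\ge1}I_k\le\int_0^\infty\operatorname{Tr}K^2\,dz .\tag{2.2}$$

*Proof.* Lemma A.1 gives $E\ge H$. After a change of variables, it also gives
$$(E-H)(A,e^tB)=\int_0^\infty\operatorname{Tr}\Big[M'(z)\big(\mathbf 1\{M(z)\le e^tz\}-\mathbf 1\{A\le e^tz\}\big)\Big]dz .$$
For $y\ge0$ we have $\int\omega(t)\mathbf 1\{y\le e^tz\}\,dt=z/(z+y)$. The left side of (2.2) therefore equals
$$\int_0^\infty\operatorname{Tr}\Big[M'(z)\Big(\frac z{z+M(z)}-\frac z{z+A}\Big)\Big]dz .$$
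Since $z+M(z)=(z+A)^{1/2}(1-K)(z+A)^{1/2}$,
$$\frac z{z+M(z)}=(1-a)^{1/2}(1-K)^{-1}(1-a)^{1/2}.\tag{2.3}$$
Expand $(1-K)^{-1}$ as a geometric series. Its zeroth term cancels $z/(z+A)$. The identities $zM'(z)=A^{1/2}b(1-b)A^{1/2}$ and $A(1-a)=za$ show that its $k$-th term gives $I_k$.

For the inequality, $K^2=a^{1/2}baba^{1/2}\le a^{1/2}b^2a^{1/2}$. Hence $a^{1/2}b(1-b)a^{1/2}\le K-K^2$, and the resulting series telescopes to $\operatorname{Tr}K^2$. ∎

From now on $A=\rho^{\otimes n}$ and $B=e^x\sigma^{\otimes n}$. We put $g_n=E_n-H_n\ge0$ and
$$\Gamma_n(x)=\int\omega(t)g_n(x+t)\,dt=\sum_{k\ge1}I_k .$$
The next proposition is the main estimate.

**Proposition 2.3.** If $\sigma>0$ and $[\rho,\sigma]\ne0$, then for all $n,k\ge1$ and $x\in\mathbb R$,
$$\sqrt n\,I_k\le Ck^{-5/4}(1+\log k),$$
where $C$ depends only on $\rho$ and $\sigma$.

*Proof.* Let $G(z)=(1-a)^{1/2}K^k(1-a)^{1/2}\ge0$. For a bounded real function $r$, define
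$$\langle r\rangle=\int_0^\infty\operatorname{Tr}\big[A^{1/2}r(\log B-\log z)A^{1/2}G(z)\big]\frac{dz}z .$$
This functional is linear and monotone in $r$, and $I_k=\langle\omega\rangle$. We bound it on two kinds of functions and then interpolate.

*Step 1: the function $m$.* Let $k\ge3$. Use $a\le1$, the inequality $(1-y)y^{k/2}\le2/k$ on $[0,1]$, and the eigenvalue comparison that follows from $K\le a$. This gives
$$\langle m\rangle=\int_0^\infty\operatorname{Tr}[(a-K)K^k]\,dz\le\frac2k\int_0^\infty\operatorname{Tr}a^{k/2}\,dz=\frac{4}{k(k-2)}\le\frac{12}{k^2}.\tag{2.4}$$

*Step 2: band-limited functions.* From $K^k\le a$ we get $G\le a(1-a)$. From $K^k\le k^{-1}(1-K)^{-1}$ and (2.3) we get $G\le1/k$. Let $\chi$ be the spectral projection $\mathbf 1\{a(1-a)\le1/k\}$. Then
$$G\le2\chi G\chi+2(1-\chi)G(1-\chi)\le2\min\{a(1-a),1/k\}.$$
On an eigenvector of $A$ with eigenvalue $\lambda>0$, we have $a(1-a)\le e^{-|\log(\lambda/z)|}$. On the kernel of $A$ it vanishes. Consequently,
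$$\Big\|\int_0^\infty z^{-iu}G(z)\frac{dz}z\Big\|\le\Big\|\int_0^\infty G(z)\frac{dz}z\Big\|\le\frac{4(1+\log k)}k,\qquad u\in\mathbb R.$$
The first inequality is Cauchy–Schwarz, using $G\ge0$.

Let $r$ be continuous and integrable, with $\hat r$ supported in $[-u_*,u_*]$. Since $\|A^{1/2}B^{iu}A^{1/2}\|_1=F(u)^n$, Fourier inversion and Lemma 2.1 yield
$$|\langle r\rangle|\le\frac{C(1+\log k)}k\int|\hat r(u)|e^{-cnu^2}du .\tag{2.5}$$

*Step 3: interpolation.* Let $p$ be a large constant multiple of
$$\frac{\sin^2(u_*t/2)}{t^2}+\frac{\cos^2(u_*t/2)}{(t-\pi/u_*)^2}.$$
This is a sum of two Fejér kernels, so $\hat p$ is supported in $[-u_*,u_*]$. Also $p\ge\omega$, and $p(t)$ is comparable to $(1+t^2)^{-1}$. Applying (2.5) to $p$ proves the proposition for $k\le2$.

For $\ell\ge1$, let $p_\ell(t)=\ell^{-1}\int_\ell^{2\ell}p(t+y)\,dy$. For $t\le0$ we have $p_\ell(t)\le C\ell^{-1}m(t)$. For $t>0$ we have $p_\ell(t)\le C(t+\ell)^{-2}\le C_1\ell^{-2}p(t/\ell)$. Hence
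$$\omega\le r+\frac C\ell m,\qquad r(t):=p(t)-p_\ell(t)+C_1\ell^{-2}p(t/\ell).$$
The transform $\hat r$ is supported in $[-u_*,u_*]$ and satisfies $|\hat r(u)|\le C(\ell|u|+\ell^{-1})$. By (2.4) and (2.5), for $k\ge3$,
$$\sqrt n\,I_k\le\frac{C\sqrt n}{\ell k^2}+\frac{C(1+\log k)}k\Big(\frac\ell{\sqrt n}+\frac1\ell\Big).$$
If $k\le n$, choose $\ell=\sqrt n\,k^{-1/4}\ge k^{1/4}$, which gives the claim. If $k>n$, then $\omega\le m$ and (2.4) give $\sqrt nI_k\le12k^{-3/2}$. ∎

We now find the limit of each term.

**Proposition 2.4.** Let $\sigma>0$, and let the pair be non-commuting and non-lattice. If $x=x_n$ satisfies $(x_n-nD)/\sqrt{nV}\to q$, then $\sqrt nI_k\to\gamma_k(q)$ for each $k$.

*Proof.* Fix $k$, put $\alpha=1/(k+1)$ and $\delta=n^{-1/2}$, and assume $\delta<\alpha/2$.

*Step 1: a contour integral.* By cyclicity, $I_k=\int_0^\infty\operatorname{Tr}[b(1-b)a(ba)^k]\,dz$. We use the Mellin formulas
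$$\frac y{1+y}=\frac1{2\pi i}\int_{\Re w=c}\frac{\pi y^w}{\sin\pi w}dw\quad(0<c<1),\qquad\frac y{(1+y)^2}=\frac1{2\pi i}\int_{\Re v=0}\frac{\pi v\,y^v}{\sin\pi v}dv .$$
Assign the variable $v_0$ to $b(1-b)$, the variables $v_1,\dots,v_k$ to the factors $b$, and $w_0,\dots,w_k$ to the factors $a$. Put $\alpha_0=\alpha_{k+1}=\alpha$ and $\alpha_j=\alpha-\delta$ for $1\le j\le k$. Choose the contours
$$v_0=iu_0,\qquad v_j=\delta+iu_j\ \ (j\ge1),\qquad\Re w_j=\tfrac12(\alpha_j+\alpha_{j+1}).$$
The real parts of all the variables add up to one. Expand the trace in eigenbases and evaluate the $z$-integral by Parseval's formula in $\log z$. This imposes $\sum w_j=1-v$, where $v=\sum v_j$, and gives
$$I_k=\frac1{(2\pi i)^{2k+1}}\int e^{x_nv}R^n\,\frac{\pi v_0}{\sin\pi v_0}\prod_{j=1}^k\frac\pi{\sin\pi v_j}\prod_{j=0}^k\frac\pi{\sin\pi w_j}\;dv_0\prod_{j=1}^kdv_j\,dw_j,\tag{2.6}$$
with $R=\operatorname{Tr}(\sigma^{v_0}\rho^{w_0}\cdots\sigma^{v_k}\rho^{w_k})$.

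*Step 2: domination.* Define
$$N(\delta,u)=e^{\delta D}\,\|\rho^{(\alpha-\delta)/2}\sigma^{\delta+iu}\rho^{(\alpha-\delta)/2}\|_{k+1}.$$
Hölder's inequality gives $|R|\le\prod_{j=0}^k\|\rho^{\alpha_j/2}\sigma^{v_j}\rho^{\alpha_j/2}\|_{k+1}$. By (2.1) and the boundedness of $(x_n-nD)\delta$,
$$|e^{x_nv}R^n|\le C\,F(u_0)^{\alpha n}\prod_{j=1}^kN(\delta,u_j)^n .$$

Regard $N$ for a moment as a function of two free variables. At the origin, the matrix in its definition is invertible on $\operatorname{supp}\rho$, so $\log N$ is smooth nearby. We have $N(0,0)=1$ and
$$\partial_\delta\log N(0,0)=D+\operatorname{Tr}\rho\log\sigma-\operatorname{Tr}\rho\log\rho=0 .$$
Also $N(0,u)\le F(u)^\alpha$. Hence there is $\bar u\in(0,u_*]$ such that, for small $\delta$ and $|u|\le\bar u$,
$$\log N(\delta,u)\le-c\alpha u^2+C\delta(\delta+|u|)\le-c'u^2+C'\delta^2 .$$
For arbitrary $u$, Hölder's inequality gives $N(\delta,u)\le N(\delta,0)\le e^{C\delta^2}$.

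Consider the measures
$$\nu_0(du)=\sqrt n\,\frac{\pi u}{\sinh\pi u}F(u)^{\alpha n}du,\qquad\nu(du)=\frac{\pi N(\delta,u)^n}{|\sin\pi(\delta+iu)|}du .$$
The integrand of $\sqrt nI_k$ is dominated by $C\nu_0(du_0)\prod_{j\ge1}\nu(du_j)$ times $\prod_{j\ge1}e^{-\pi|\Im w_j|}$. These measures have three properties.

- On $|u|\le\bar u$, both have density at most $Ce^{-cy^2}$ in the variable $y=\sqrt nu$.
- For each $u'>0$, we have $\nu(|u|>u')\to0$. This follows by dominated convergence, since $N(\delta,u)\to N(0,u)\le F(u)^\alpha<1$ outside a discrete set.
- The total mass of $\nu_0$ is bounded in $n$, and $\sup_n\nu_0(|u|>U)\to0$ as $U\to\infty$. Indeed, Lemma 2.1 gives $\int_JF^{\alpha n}\le C/\sqrt n$ for every interval $J$ of length $u_*$.

*Step 3: nonzero frequencies.* Fix $U$, and suppose that $\bar u\le|u_0|\le U$ and $|u_j|\le u'$ for all $j\ge1$. Uniformly in the $w_j$,
$$R=\operatorname{Tr}\rho^{1-iu_0}\sigma^{iu_0}+O(u'+\delta)=\mathbb E_0e^{-iu_0L}+O(u'+\delta).$$
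Because $L$ is non-lattice, $|R|\le1-c$ on this region once $u'$ is small and $n$ is large. As $|e^{x_nv}|\le e^{C\sqrt n}$, the region contributes exponentially little. The last two properties above dispose of the regions where some $|u_j|>u'$ with $j\geq 1$, or $|u_0|>U$. Letting $U\to\infty$, we may thus restrict (2.6) to $\max_j|u_j|\le\bar u$.

*Step 4: the Gaussian mode.* Expand each $\sigma^{v_j}$ to second order and compare with the expansion of $\operatorname{Tr}\rho^{1-v}\sigma^v$. This gives
$$R=\operatorname{Tr}\rho^{1-v}\sigma^v-\sum_{j<l}\Delta(w_j+\dots+w_{l-1})v_jv_l+O(\max_j|v_j|^3).$$
Moreover, $\operatorname{Tr}\rho^{1-v}\sigma^v=\mathbb E_0e^{-vL}=\exp(-Dv+Vv^2/2+O(|v|^3))$. Substitute $v_j=\zeta_j/\sqrt n$. The integrand of $\sqrt nI_k$ converges pointwise to that of (1.2), and the first property in Step 2 allows dominated convergence. ∎

*Proof of Theorem 1.7.* If the states commute, then
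$$E_n(x)=\mathbb E_0\min\{1,e^{x-S_n}\}=\mathbb P_0(S_n-\xi\le x),$$
where $\xi$ is an independent exponential variable of mean one. Both assertions then follow from (B1) and (B2), with $\kappa=1$.

Assume that the states do not commute. By (1.5), $H_n(x)=\mathbb P_0(S_n+\xi\le x)$, where now $\xi$ has density $\omega$ and hence mean zero. By (B1), $H_n$ satisfies (1.3). In the non-lattice case, (B2) shows that $H_n$ satisfies (1.4) with $0$ in place of $\kappa(q)$.

Since $E_n$ is nondecreasing, $g_n(x+t)\ge g_n(x)-C/\sqrt n$ for $0\le t\le1$. Using $g_n\ge0$, Lemma 2.2 and Proposition 2.3, we obtain
$$0\le g_n(x)\le C\,\Gamma_n(x)+C/\sqrt n\le C'/\sqrt n .$$
This proves (1.3).

Both $E_n$ and $H_n$ are nondecreasing concave functions of $e^x$. Their increments over unit intervals in $x$ are $O(n^{-1/2})$ by (1.3). Concavity therefore makes them Lipschitz in $x$ with constant $O(n^{-1/2})$.

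Put $x_n=nD+q\sqrt{nV}$. The functions $t\mapsto\sqrt n\,g_n(x_n+t)$ are uniformly bounded and equicontinuous. Let $g$ be a locally uniform subsequential limit. Propositions 2.3 and 2.4 give, for every $y$,
$$\int\omega(t)g(y+t)\,dt=\lim\sqrt n\,\Gamma_n(x_n+y)=\sum_k\gamma_k(q).$$
Since $\hat\omega(u)=\pi u/\sinh\pi u$ has no zeros, (B5) shows that $g$ is the constant $\sum_k\gamma_k(q)$. All subsequential limits agree, and (1.4) follows. ∎

*Proof of Theorem 1.2.* Let $x_n=nD+q\sqrt{nV}$ and $f_n(t)=\sqrt n\,(E_n(x_n+t)-\varepsilon)$. By (1.1),
$$\beta_n(\varepsilon)=e^{-x_n}n^{-1/2}\sup_te^{-t}f_n(t).$$
By (1.3), $f_n(t)\le C(1+|t|)$. By (1.3) again, there is $t_1$ such that, for large $n$, we have $f_n(t_1)\ge1$ and $f_n(t)\le0$ for $t\le-t_1$. The supremum therefore lies between two positive constants, which proves the first assertion. The same bounds confine the supremum to a fixed compact interval.

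In the non-lattice case, (1.4) gives, locally uniformly,
$$f_n(t)\to\frac{\varphi(q)}{\sqrt V}(t-t_*),\qquad t_*=\frac{W(q^2-1)}{6V}-\kappa(q).$$
Since $\sup_te^{-t}(t-t_*)=e^{-t_*-1}$, the second assertion follows. ∎

The large-deviation results use the second gap in Lemma 2.1.

**Proposition 2.5.** If $[\rho,\sigma]\neq0$ and $s\in(0,1)$, there are $C,c>0$ such that, for all $n$ and $x$,
$$0\le E_n(x)-H_n(x)\le Ce^{-cn}\,e^{n\psi(s)+sx}.$$

*Proof.* The quantity $\operatorname{Tr}K^2=\operatorname{Tr}(abab)$ is symmetric in $a,b\ge0$. It is increasing in $b$, because $K$ is, and hence also in $a$. The bounds $a\le(A/z)^{(1-s\pm\eta)/2}$ and $b\le(B/z)^{s/2}$ therefore give
$$\operatorname{Tr}K^2\le z^{-1\mp\eta}e^{sx}q_\pm^n .$$
Use the upper sign for $z\ge1$ and the lower sign for $z<1$. Writing $Z=e^{n\psi(s)+sx}$, Lemmas 2.1 and 2.2 yield
$$\Gamma_n(x)\le\eta^{-1}e^{sx}(q_+^n+q_-^n)\le Ce^{-2cn}Z .$$

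Since $h_s\le1$, we have $H_n(x)\le Z$. For $0\le t\le1$, we have $E_n(x+t)\ge E_n(x)$ and $H_n(x+t)\le e^tH_n(x)$. Thus $g_n(x+t)\ge g_n(x)-2tZ$. Integrating over $0\le t\le\delta\le1$ and using $g_n\ge0$ gives
$$g_n(x)\le C\,\Gamma_n(x)/\delta+2\delta Z .$$
Now take $\delta=e^{-cn}$. ∎

*Proof of Theorem 1.5.* Under $\mathbb P_s$, the variable $L$ is non-lattice, with mean $\theta_s$ and variance $V_s>0$. The function $h_s$ decays exponentially, and $\int h_s=\pi/\sin\pi s$. By (B3),
$$\sqrt n\,\mathbb E_s[h_s(S_n-n\theta_s-z_n)]\to c_s .$$
Insert this into (1.5), use $\psi(s)+s\theta_s=-r_s$, and apply Proposition 2.5. ∎

*Proof of Corollary 1.6.* Define $z_n=O(\log n)$ by $c_sn^{-1/2}e^{sz_n}=1$. By (1.1),
$$\beta_n(e^{-nr_s})=e^{-n(r_s+\theta_s)-z_n}\sup_{y>0}\,y\big(e^{nr_s}E_n(n\theta_s+z_n-\log y)-1\big).$$
The function under the supremum is concave in $y$, being an infimum of affine functions. By Theorem 1.5 it converges pointwise to $y^{1-s}-y$. The limit has a unique maximum on $(0,\infty)$, with value $\frac s{1-s}(1-s)^{1/s}$. By concavity the suprema converge to this value, which proves the first formula.

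The minimal error probability equals $pE_n(\log((1-p)/p))$, which gives the second formula. If the supports agree, then $\psi(0)=\psi(1)=0$, so $\psi'$ vanishes somewhere in $(0,1)$. ∎

## 3. Extension to Lattice Pairs

Proposition 2.5 makes no arithmetic assumption. For lattice pairs, only the classical local limit theorem has to be changed.

**Theorem 3.1.** Let $[\rho,\sigma]\ne0$ and $s\in(0,1)$. Suppose that $L$ is nonconstant and takes values in $l+\tau\mathbb Z$, with $\tau$ maximal. If $x=n\theta_s+o(\sqrt n)$, then
$$E_n(x)\sim\frac{e^{n\psi(s)+sx}}{\sqrt{2\pi V_sn}}\;\tau\sum_{j\in\mathbb Z}h_s(nl+j\tau-x).$$
If instead $L\equiv l$, then $E_n(x)=e^{n\psi(s)+sx}\big(h_s(nl-x)+O(e^{-cn})\big)$.

*Proof.* In the first case, apply (B4) to (1.5). The sum is a positive continuous periodic function of $nl-x$, so it is bounded below and the errors are negligible. In the second case (1.5) is explicit. Proposition 2.5 completes both cases. ∎

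### 3.1. Two pure states

Let $f=\operatorname{Tr}\rho\sigma\in(0,1)$. Then $L\equiv0$, and Theorem 3.1 gives $E_n(0)\sim f^n/2$. This agrees with the exact value $1-\sqrt{1-f^n}$.

### 3.2. Two qubits of equal purity

Let $\rho=\operatorname{diag}(\lambda,1-\lambda)$ with $\frac12<\lambda<1$. Let $\sigma$ be its conjugate by a rotation of $\mathbb R^2$ through an angle $\vartheta\in(0,\pi/2)$. Then $L\in\{0,\pm\tau\}$ with $\tau=\log\frac\lambda{1-\lambda}$, and $\psi'(1/2)=0$. Put
$$Q=\cos^2\vartheta+2\sqrt{\lambda(1-\lambda)}\sin^2\vartheta .$$
For equal priors, the minimal error probability is
$$\tfrac12E_n(0)\sim\frac{Q^n}{4\sqrt{2\pi n\,(1-Q^{-1}\cos^2\vartheta)}}\sum_{j\in\mathbb Z}\frac1{\cosh(j\tau/2)} .$$

**Remark 3.2.** For lattice pairs, Theorem 1.2 gives the third-order term, but we do not identify the bounded remainder. We also do not treat the Chernoff problem when $\psi$ is minimized only at an endpoint of $[0,1]$, which requires different supports.

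## Appendix A. Two facts about the Helstrom error

**Lemma A.1.** For $A,B\ge0$ we have $E(A,B)\ge H(A,B)$, and
$$E(A,B)=\int_0^\infty\operatorname{Tr}[M'(z)\mathbf 1\{M(z)\le z\}]\,dz,\qquad H(A,B)=\int_0^\infty\operatorname{Tr}[M'(z)\mathbf 1\{A\le z\}]\,dz .$$

*Proof.* Let $P=\mathbf 1\{A-B>0\}$. Then
$$E(A,B)=\operatorname{Tr}A(1-P)+\operatorname{Tr}BP=\sum_{i,j}\big(\lambda_i|\langle e_i,(1-P)f_j\rangle|^2+\mu_j|\langle e_i,Pf_j\rangle|^2\big).$$
The inequality $\lambda|y|^2+\mu|y'|^2\ge\frac{\lambda\mu}{\lambda+\mu}|y+y'|^2$ gives $E\ge H$.

We have $M'(z)=A^{1/2}B(z+B)^{-2}A^{1/2}$. The formula for $H$ follows from $\int_\lambda^\infty\lambda\mu(z+\mu)^{-2}dz=\lambda\mu/(\lambda+\mu)$.

For $z>0$, let $\mathcal N(z)$ be the number of eigenvalues of $A-B$ above $z$. The matrix $A-B-z$ is congruent to $(z+B)^{-1/2}A(z+B)^{-1/2}-1$, which has the same spectrum as $M(z)/z-1$. Thus $\mathcal N(z)$ is also the number of eigenvalues of $M(z)$ above $z$. Moreover, $M(z)-z$ is invertible for all but finitely many $z$.

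Away from these points, the continuous function $\operatorname{Tr}(M(z)-z)_+$ has derivative
$$\operatorname{Tr}[M'(z)\mathbf 1\{M(z)>z\}]-\mathcal N(z).$$
Integrating over $(0,\infty)$ and using $\int_0^\infty\mathcal N=\operatorname{Tr}(A-B)_+$, we get
$$\operatorname{Tr}(A-B)_+=\operatorname{Tr}M(0+)+\int_0^\infty\operatorname{Tr}[M'(z)\mathbf 1\{M(z)>z\}]\,dz .$$
Subtract this from $\operatorname{Tr}A=\operatorname{Tr}M(0+)+\int_0^\infty\operatorname{Tr}M'(z)\,dz$. ∎

## Appendix B. Classical limit theorems

Let $S_n$ be a sum of $n$ bounded i.i.d. variables with mean $\theta$, variance $V>0$ and third central moment $W$. Put $y=(x-n\theta)/\sqrt{nV}$. The following estimates are uniform in $x$; see [Fe, Chapters XV–XVI] and, for (B3), [St].

**(B1)** $\mathbb P(S_n\le x)=\Phi(y)+O(n^{-1/2})$.

**(B2)** In the non-lattice case,
$$\mathbb P(S_n\le x)=\Phi(y)+\frac{W(1-y^2)\varphi(y)}{6V^{3/2}\sqrt n}+o(n^{-1/2}).$$

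**(B3)** In the non-lattice case, $\sqrt{nV}\,\mathbb P(x\le S_n<x+\delta)=\delta\varphi(y)+o(1)$ for each $\delta>0$. Approximation by step functions then gives
$$\sqrt{2\pi nV}\,\mathbb E\,h(S_n-n\theta-z_n)\to\int h$$
for continuous, exponentially decaying $h$ and $z_n=o(\sqrt n)$.

**(B4)** If the summands lie in $l+\tau\mathbb Z$ with $\tau$ maximal, then $\sqrt{nV}\,\mathbb P(S_n=x)=\tau\varphi(y)+o(1)$ for $x\in nl+\tau\mathbb Z$.

We also use Wiener's Tauberian theorem.

**(B5)** If $\omega\in L^1(\mathbb R)$ and $\hat\omega$ has no zeros, the translates of $\omega$ span a dense subspace of $L^1(\mathbb R)$. In particular, a bounded continuous function whose convolution with $\omega$ is constant is itself constant.
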